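\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Finiteness Principles for Modelled Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We solve Whitney's extension problem for the modelled distributions of Hairer's theory of regularity structures \cite{H}, and in particular for controlled rough paths \cite{G}, at every non-resonant order. We prove a finiteness principle with convex constraints, and we construct bounded linear extension operators. We also show that the finiteness principle can fail at a resonant order.

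We begin with notation. Fix $s_1,\dots,s_n\ge1$. For $x,y\in\R^n$ and a multiindex $k$, put $d(x,y)=\max_i|x_i-y_i|^{1/s_i}$ and $|k|=\sum s_ik_i$. Let $\Omega\subset\R^n$ be any set of diameter at most $1$ in this metric. Fix $\gamma\in\R$, a finite set $\cA\subset(-\infty,\gamma)$, and a Euclidean space $T=\bigoplus_{\alpha\in\cA}T_\alpha$ of dimension $D$. We write $\tau_\alpha$ for the components of $\tau\in T$, and we set $T_\alpha=0$ for $\alpha\notin\cA$.

By a \emph{model} we mean linear maps $\Gamma_{xy}$ ($x,y\in\Omega$) and $\sX_1,\dots,\sX_n$ on $T$ with the following properties.
\begin{itemize}
\item[(M1)] $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$. For $\tau\in T_\alpha$ we have $\Gamma_{xy}\tau-\tau\in\bigoplus_{\beta<\alpha}T_\beta$, and $\|(\Gamma_{xy}\tau)_\beta\|\le C_\Gamma\, d(x,y)^{\alpha-\beta}\|\tau\|$ for $\beta<\alpha$.
\item[(M2)] The $\sX_i$ commute, $\|\sX_i\|\le C_\Gamma$, and $\sX_iT_\alpha\subset T_{\alpha+s_i}$. If $\tau\in T_\alpha$ and $\alpha+s_i<\gamma$, then $\Gamma_{xy}\sX_i\tau=(\sX_i+x_i-y_i)\Gamma_{xy}\tau$.
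\end{itemize}
These are the re-expansion maps of \cite{H}, truncated below order $\gamma$, together with multiplication by the coordinates. If $\gamma-\min\cA\le\min s_i$, then (M2) holds with $\sX_i=0$.

For $S\subset\Omega$, the space $\cD^\gamma(S)$ of \emph{modelled distributions} consists of the maps $f:S\to T$ with finite norm
\[
\|f\|_{\cD^\gamma(S)}=\sup_{x\in S}\|f(x)\|+\sup_{x\ne y\in S}\ \max_{\alpha\in\cA}\frac{\|(f(x)-\Gamma_{xy}f(y))_\alpha\|}{d(x,y)^{\gamma-\alpha}} .
\]
The order $\gamma$ is \emph{resonant} if $\gamma=\alpha+|k|$ for some $\alpha\in\cA$ and some multiindex $k$.

When $T$ consists of Taylor polynomials, $\cD^\gamma$ is a classical H\"older space, and the following is known.

\begin{theorem}[Fefferman, Israel and Luli \cite{FIL}]\label{old}
Given $m,n,e\ge1$, there are $k$ and $C$ with this property. Attach a closed convex set $K(x)\subset\R^e$ to each point of a set $E\subset\R^n$. If any $k$ of the constraints $F(x)\in K(x)$ can be met with $\|F\|_{C^{m-1,1}(\R^n,\R^e)}\le1$, then all of them can be met with $\|F\|_{C^{m-1,1}(\R^n,\R^e)}\le C$.
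\end{theorem}

Results of this type go back to Whitney \cite{W} and to Brudnyi and Shvartsman \cite{BS}. Fefferman proved the finiteness principle for interpolation in $C^m$ and $C^{m,\omega}$ \cite{F1,F2}, and constructed linear extension operators \cite{F3}. Fefferman and Shvartsman \cite{FS} treated Lipschitz selection on arbitrary metric spaces.

Whitney's two questions make sense for every model. Suppose that only part of $f(x)$ is prescribed on a set $E$, for instance the value of the function that $f$ describes. How can we tell whether the data come from some $f\in\cD^\gamma(\Omega)$? Can $f$ be chosen linearly in the data?

Martin \cite{M} proved an extension theorem for data that prescribe \emph{all} components of $f$. Paraproducts describe $\cD^\gamma$ in the absence of constraints \cite{MP,BH}. If a rough path is truly rough, then the values of a controlled path on an interval determine its Gubinelli derivative \cite[Chapter 6]{FH}; this does not help for sparse sets or degenerate drivers. To our knowledge, both questions have been open for general models, and even for general rough paths.

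Call a convex set $K\subset T$ \emph{admissible} if $K+\sX_iW\subset K$ for all $i$, where $W$ is the span of $K-K$. Any convex constraint on the lowest component is admissible. So is the prescription of all components below a given homogeneity. If the $\sX_i$ vanish, every convex set is admissible.

In the next two theorems, $C$ depends only on $n$, the $s_i$, $\gamma$, $\cA$, $D$ and $C_\Gamma$.

\begin{theorem}\label{main}
Suppose $\gamma$ is not resonant. Let $E\subset\Omega$ be arbitrary, and let $K(x)\subset T$ be closed and admissible for $x\in E$. Assume that each $S\subset E$ with $\#S\le 2^D$ carries a map $f^S$ with $\|f^S\|_{\cD^\gamma(S)}\le1$ and $f^S(x)\in K(x)$ on $S$.

Then there is $f\in\cD^\gamma(\Omega)$ of norm at most $C$, with $f(x)\in K(x)$ for all $x\in E$.
\end{theorem}

\begin{theorem}\label{linear}
Suppose $\gamma$ is not resonant. Let $E\subset\Omega$ be arbitrary. For $x\in E$, let $I(x)\subset T$ be a subspace invariant under the $\sX_i$. Then there is a linear operator $\cE$ on $\cD^\gamma(\Omega)$, of norm at most $C$, such that
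\begin{itemize}
\item $\cE f(x)-f(x)\in I(x)$ for $x\in E$;
\item $\cE f$ depends only on the data $\big(f(x)\bmod I(x)\big)_{x\in E}$.
\end{itemize}
\end{theorem}

Here is what these results say about rough paths. Let $0<\alpha<1$ and $m=\lfloor1/\alpha\rfloor$, and let $\mathbf X=(1,\mathbf X^1,\dots,\mathbf X^m)$ be an $\alpha$-H\"older rough path in $\R^p$ on $[0,1]$. A \emph{controlled path} is a tuple $(Y^0,\dots,Y^{m-1})$, with $Y^j_t\in\operatorname{Hom}((\R^p)^{\otimes j},\R^e)$, such that
\[
Y^j_t=\sum_{i=0}^{m-1-j}Y^{j+i}_s(\mathbf X^i_{st}\otimes\cdot\,)+O(|t-s|^{(m-j)\alpha}).
\]
The $Y^j$ with $j\ge1$ are the Gubinelli derivatives of $Y^0$.

\begin{corollary}\label{rough}
Suppose $1/\alpha$ is not an integer. Let $E\subset[0,1]$ and $D=e(1+p+\dots+p^{m-1})$.
\begin{itemize}
\item[(A)] Impose a closed convex constraint on $(Y^0_t,\dots,Y^{m-1}_t)$ at each $t\in E$. A controlled path meeting all the constraints exists if and only if they can be met on each set of at most $2^D$ times, with uniformly bounded norm.
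\item[(B)] If a function on $E$ is the restriction of $Y^0$ for some controlled path, then such a path, with all its Gubinelli derivatives, can be chosen as a bounded linear function of the data, in the trace norm.
\end{itemize}
\end{corollary}

In particular, $2^D$ times at once suffice to decide whether a given path is controlled by $\mathbf X$. No roughness of $\mathbf X$ is assumed.

The hypothesis on $\gamma$ cannot be dropped from Theorem \ref{main}, even for scalar interpolation on an interval.

\begin{theorem}\label{counter}
There are a model on $[0,1]$, with $\cA=\{0,\frac14,\frac34,1\}$, $T_0=\R$ and $\gamma=\frac54$, and a function $Y:[0,1]\to\R$, with the following properties. Every finite $S\subset[0,1]$ carries a map $f^S$ with $(f^S)_0=Y$ on $S$ and $\|f^S\|_{\cD^\gamma(S)}\le C\,\#S$. No $f\in\cD^\gamma([0,1])$ satisfies $f_0=Y$.
\end{theorem}

Integer orders are resonant for the polynomial model, so Theorem \ref{main} does not contain Theorem \ref{old}. We do not determine which resonant models obey a finiteness principle.

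Theorems \ref{main} and \ref{linear} are cases of Theorems \ref{absfp} and \ref{abslin}, which concern abstract jets on a doubling metric space.

Several of our tools are adapted from \cite{FIL}: the refinements produced by Helly's theorem, their stability under gluing, the Transport Lemma, and the convexity argument in Lemma \ref{newdir}. As in \cite{FS}, we induct on a dimension. The reduction to $2^D$ points follows Shvartsman \cite{S} and Bierstone--Milman \cite{BM}.

The new step is Lemma \ref{aux}. In \cite{F1,FIL}, local solutions are made compatible by freezing certain derivatives of their Taylor polynomials. This works because those conditions do not depend on the base point. A rough model need not offer any such conditions. Instead, we smooth and project alternately, one scale at a time, and non-resonance makes this process stable. Resonance plays a similar part in the extension theorem of Lyons and Victoir \cite{LV}, and Theorem \ref{counter} is built on the failure of that theorem at critical exponents.

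For Whitney problems in Carnot groups, see \cite{Z,DIZ}. For selection problems in Young and rough integration, see \cite{BBC,CMR}.

\part{Jet Systems and Their Refinements}

\section{Notation and Preliminaries}

Let $(\Omega,d)$ be a metric space, with closed balls $B(x,r)$. Let $\PP$ be a real vector space of dimension $D\ge1$. A \emph{jet system} consists of Euclidean norms $|\cdot|_{x,r}$ on $\PP$ and of \emph{cutoffs} $\theta_{z,\delta}:\Omega\to\operatorname{End}(\PP)$, indexed by $x,z\in\Omega$ and $r,\delta>0$. We require the following, for constants $\Lambda,N\ge1$ and $\varepsilon>0$.
\begin{itemize}
\item[(J1)] A ball of radius $2r$ contains at most $\Lambda$ points at mutual distances $\ge r$.
\item[(J2)] $|P|_{y,r}\le\Lambda|P|_{x,r}$ if $d(x,y)\le r$.
\item[(J3)] $(R/r)^\varepsilon|P|_{x,R}\le|P|_{x,r}\le(R/r)^N|P|_{x,R}$ if $r\le R$.
\item[(J4)] The cutoff $\theta=\theta_{z,\delta}$ satisfies $\theta(x)=I$ if $d(x,z)\le\delta$, and $\theta(x)=0$ if $d(x,z)\ge2\delta$. Moreover,
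\begin{align*}
|\theta(x)P|_{x,r}&\le\Lambda|P|_{x,r}&&\text{if }r\le\delta,\\
|\theta(x)P-\theta(y)P|_{x,r}&\le\Lambda(r/\delta)^\varepsilon|P|_{x,\delta}&&\text{if }0<r=d(x,y)\le\delta.
\end{align*}
\end{itemize}
A constant is \emph{controlled} if it depends only on $D,\Lambda,N,\varepsilon$. The letter $C$ stands for a controlled constant, which may change from line to line. A jet system restricts to any subset of $\Omega$, with the same constants.

The norms decrease as $r$ grows. By (J2) and (J3),
\begin{equation}\label{cmp}
|P|_{y,r}\le\Lambda t^N|P|_{x,R}\quad\text{if }t\ge1\text{ and }\max\{d(x,y),R\}\le tr.
\end{equation}
We use \eqref{cmp} freely. We write $\dist_{x,r}$ for distance in the norm $|\cdot|_{x,r}$.

A \emph{field} on $S\subset\Omega$ is a map $f:S\to\PP$. We set
\[
[f]=\sup_{x\ne y}|f(x)-f(y)|_{x,d(x,y)},\qquad \|f\|=\max\Big\{[f],\ \sup_x|f(x)|_{x,1}\Big\}.
\]
Given sets $K(x)\subset\PP$, a \emph{selection} on $S$ is a field with $f(x)\in K(x)$ on $S$.

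To \emph{glue} $P$ and $P'$ at $x$ by a cutoff $\theta$ is to form $\theta(x)P+(I-\theta(x))P'$. A convex set is \emph{stable at $x$} if it is closed under gluing at $x$ by every cutoff.

\begin{lemma}\label{pu}
Let $Y\subset\Omega$ be finite, and let $\delta:Y\to(0,\infty)$ satisfy $|\delta(x)-\delta(y)|\le d(x,y)/10$. There are $Z\subset Y$ and maps $\varphi_z:Y\to\operatorname{End}(\PP)$, $z\in Z$, with $\sum\varphi_z=I$ and the following properties. Write $Z(y)=\{z\in Z:d(y,z)\le4\delta(z)\}$.
\begin{itemize}
\item[(a)] $\#Z(y)\le C$, and $\frac12\delta(y)\le\delta(z)\le2\delta(y)$ for $z\in Z(y)$.
\item[(b)] If $\varphi_z(y')\ne0$, then $d(y',z)<2\delta(z)$. If also $d(y,y')\le\delta(y)/2$, then $z\in Z(y)$.
\item[(c)] $|\varphi_z(y)P|_{y,r}\le C|P|_{y,r}$ for $r\le\delta(y)$.
\item[(d)] If $0<r=d(y,y')\le\delta(y)/2$, then
\[
|\varphi_z(y)P-\varphi_z(y')P|_{y,r}\le C(r/\delta(y))^\varepsilon|P|_{y,\delta(y)}.
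\]
\item[(e)] The sum $\sum\varphi_z(y)P_z$ is obtained from the $P_z$, $z\in Z(y)$, by at most $C$ gluings at $y$, using the cutoffs $\theta_{z,\delta(z)}$, $z\in Z(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Pick $z_1,\dots,z_q\in Y$ successively, each outside the earlier balls $B(z_j,\delta(z_j))$, until these balls cover $Y$. Put $\theta_i=\theta_{z_i,\delta(z_i)}$ and
\[
\varphi_{z_i}=(I-\theta_q)\cdots(I-\theta_{i+1})\theta_i.
\]
Then $I-\sum\varphi_z=(I-\theta_q)\cdots(I-\theta_1)$, which vanishes on $Y$.

If $z\in Z(y)$, then $|\delta(y)-\delta(z)|\le0.4\,\delta(z)$. So the points of $Z(y)$ lie in $B(y,8\delta(y))$ and are $\delta(y)/2$-separated. Now (J1) gives (a).

Suppose $d(y',z)<2\delta(z)$ and $d(y,y')\le\delta(y)/2$. Then $d(y,z)<2.5\,\delta(z)+d(y,z)/20$, so $z\in Z(y)$. This proves (b). It also shows that only the cutoffs indexed by $Z(y)$ can be nonzero at $y$ or at $y'$.

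Thus each product has at most $C$ nontrivial factors, and (c) follows from (J4). For (d), telescope the difference into terms
\[
A_1(y)\cdots A_{i-1}(y)\,\big(A_i(y)-A_i(y')\big)\,A_{i+1}(y')\cdots A_p(y').
\]
The factors on the right are bounded for $|\cdot|_{y,\delta(y)}$, those on the left are bounded for $|\cdot|_{y,r}$, and (J4) estimates the middle factor.

Finally, start with any of the $P_z$, and glue in $P_{z_1},\dots,P_{z_q}$ in this order, skipping indices outside $Z(y)$. This gives (e).
\end{proof}

\section{Refinements}

From here to the end of Part II, $\Omega$ is finite, and for each $x\in\Omega$ we are given a set $K(x)$ that is stable at $x$.

For $l\ge0$ and $M>0$, let $K_l(x,M)$ consist of those $P$ with the following property: for every $S\subset\Omega$ with $\#S\le(D+2)^l$, there is a selection $f$ on $S\cup\{x\}$ with $f(x)=P$ and $[f]\le M$. These are convex subsets of $K(x)$. They shrink as $l$ grows, and they grow with $M$.

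\begin{lemma}\label{helly}
Let $l\ge1$, $P\in K_l(x,M)$ and $y\in\Omega$. There is $P'\in K_{l-1}(y,M)$ with $|P-P'|_{x,r}\le M$ for all positive $r\ge d(x,y)$.
\end{lemma}

\begin{proof}
For $\#S\le(D+2)^{l-1}$, consider the convex set of values $f(y)$, where $f$ is a selection on $S\cup\{x,y\}$ with $f(x)=P$ and $[f]\le M$. Any $D+1$ of these sets intersect, because $(D+1)(D+2)^{l-1}+1\le(D+2)^l$. By Helly's theorem they have a common point $P'$.
\end{proof}

\begin{lemma}\label{glue}
In the setting of Lemma \ref{pu}, suppose that $P_z\in K_l(y,M)$ and $|P_z-P_{z'}|_{y,\delta(y)}\le M$ for $z,z'\in Z(y)$. Then $\sum\varphi_z(y)P_z\in K_l(y,CM)$.
\end{lemma}

\begin{proof}
By Lemma \ref{pu}(e) and (J4), it suffices to treat one gluing. Let $\theta=\theta_{z,\delta}$, and let $P,P'\in K_l(y,M)$ with $|P-P'|_{y,\delta}\le M$. We may assume $d(y,z)<2\delta$.

Given $S$, take selections $f,f'$ on $S\cup\{y\}$ as in the definition of $K_l$, and put $h=f-f'$. Then $f'+\theta h$ is a selection with the required value at $y$. We must show that $[\theta h]\le CM$. Note that $[h]\le2M$, and hence $|h(x)|_{x,\delta}\le CM$ for $x\in B(z,3\delta)$.

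Let $r=d(x,x')$. If $r>\delta$, then $\theta(x)h(x)$ and $\theta(x')h(x')$ are each at most $CM$ in the norm $|\cdot|_{x,r}$. If $r\le\delta$ and $\theta$ is nonzero at $x$ or $x'$, then both points lie in $B(z,3\delta)$. In that case we apply (J4) to the two terms of
\[
\theta(x)\big(h(x)-h(x')\big)+\big(\theta(x)-\theta(x')\big)h(x').\qedhere
\]
\end{proof}

\section{The Transport Lemma}

A \emph{$\nu$-disc with center $P$ and radius $R$ at $(x,\delta)$} is a set
\[
\{P+v:v\in V,\ |v|_{x,\delta}\le R\},
\]
where $V\subset\PP$ is a subspace of dimension $\nu$. Put $c_0=1/(2D^{3/2})$.

\begin{lemma}[Transport Lemma]\label{transport}
Let $l\ge1$. Suppose $K_l(x,M)$ contains a $\nu$-disc with center $P$ and radius $R$ at $(x,\delta)$. Let $0<r\le\delta$ satisfy $M(r/\delta)^\varepsilon\le R/(2\sqrt D)$, and let $y\in B(x,r)$. Then $K_{l-1}(y,M)$ contains a $\nu$-disc of radius $c_0R$ at $(x,\delta)$, whose center $P'$ satisfies $|P'-P|_{x,r}\le M$.
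\end{lemma}

\begin{proof}
For $\nu=0$ this is Lemma \ref{helly}. Otherwise, let $v_1,\dots,v_\nu$ be a basis of $V$ that is orthonormal for $|\cdot|_{x,\delta}$. Lemma \ref{helly} gives $Q_i^\pm\in K_{l-1}(y,M)$ with $|Q_i^\pm-(P\pm Rv_i)|_{x,r}\le M$. Let $P'$ be the average of these $2\nu$ points, and put $v_i'=(Q_i^+-Q_i^-)/(2R)$.

The points $P'\pm(R/\nu)v_i'$ are convex combinations of the $Q_j^\pm$. Hence $P'+\sum t_iv_i'\in K_{l-1}(y,M)$ whenever $\sum|t_i|\le R/\nu$.

By (J3), $|v_i'-v_i|_{x,\delta}\le1/(2\sqrt D)$. Therefore $|\sum t_iv_i'|_{x,\delta}\ge\sum|t_i|/(2\sqrt D)$, and the span of the $v_i'$ supplies the disc.
\end{proof}

\part{The Main Lemma}

\section{Statement of the Main Lemma}

For $0\le\nu\le D$, put $l(\nu)=3(D-\nu)+1$. We prove the following by downward induction on $\nu$.

\medskip\noindent\textbf{Main Lemma for $\nu$.} \emph{There are controlled constants $\eta_\nu\in(0,1)$ and $C_\nu$ with this property. Suppose $K_{l(\nu)}(x_0,M)$ contains a $\nu$-disc with center $P^0$ and radius $M$ at $(x_0,\delta_0)$. Then there is a selection $F$ on $B(x_0,\eta_\nu\delta_0)$ such that}
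\[
[F]\le C_\nu M\qquad\text{\emph{and}}\qquad|F(x)-P^0|_{x_0,\delta_0}\le C_\nu M\quad\text{\emph{for all }}x.
\]

Replacing each $K(x)$ by $M^{-1}K(x)$, we may assume in the proof that $M=1$. We abbreviate $|\cdot|_{x_0,\delta_0}$ to $|\cdot|_0$.

\section{The Base Case}

Let $\nu=D$, and choose $\eta_D$ with $\eta_D^\varepsilon=c_0$. Let $y\in B(x_0,\eta_D\delta_0)$. By the Transport Lemma, $K(y)$ contains a $D$-disc of radius $c_0$ at $(x_0,\delta_0)$ whose center $P'$ satisfies $|P'-P^0|_0\le c_0$. Thus $P^0\in K(y)$, and we take $F\equiv P^0$.

\section{Setup for the Induction Step}\label{setup}

Let $\nu<D$, put $l=l(\nu)$, and assume the Main Lemma for $\nu+1$. We will fix controlled constants
\[
\lambda,\quad H,\quad A,\quad \mu,\quad \kappa,\quad \eta,
\]
in this order. Here $H,A\ge1$ are large and the others are small. Until Lemma \ref{aux} has been proved, the constants $C$ are independent of all six. We always assume that $\eta$ is small enough in terms of the other five. At the end we set $\eta_\nu=\eta$.

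Put $\Omega_0=B(x_0,\eta\delta_0)$ and $r_j=2\eta\delta_0\lambda^j$. By (J2) and (J3),
\begin{equation}\label{small}
|P|_0\le C\eta^\varepsilon(r/r_0)^\varepsilon|P|_{y,r}\qquad(y\in\Omega_0,\ r\le r_0).
\end{equation}
Let $U_t=\{P:|P-P^0|_0\le tc_0/10\}$.

For each $y\in\Omega_0$, the Transport Lemma provides $P^y\in\PP$ and a $\nu$-dimensional subspace $V_y$. Writing $L_y=P^y+V_y$, we have
\begin{equation}\label{flats}
|P^y-P^0|_{x_0,r_0}\le1,\qquad P^y\in U_1,\qquad L_y\cap U_9\subset K_{l-1}(y,1).
\end{equation}

We say that $y\in\Omega_0$ is \emph{flat at scale $r$} if
\[
\dist_{y,r}(Q,L_y)\le1\quad\text{for all }Q\in K_{l-2}(y,A)\cap U_1 .
\]
A point that is flat at one scale is flat at all larger scales.

Fix $J\ge1$ so large that distinct points of $\Omega$ are more than $4r_J$ apart. For $1\le j\le J$, let $\Omega_j$ be the set of points of $\Omega_0$ that are flat at scale $r_j$. Then $\Omega_0\supset\Omega_1\supset\dots\supset\Omega_J$.

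Where flatness fails, the next lemma gains a dimension.

\begin{lemma}\label{newdir}
Let $y\in\Omega_0$, $r\le r_0$ and $0<b\le1$. Let $\Sigma\supset L_y\cap U_9$ be convex, and suppose some $Q\in\Sigma\cap U_2$ has $\dist_{y,r}(Q,L_y)\ge b$. Then, for every $G\in L_y\cap U_1$, the set $\Sigma$ contains a $(\nu+1)$-disc of radius $b/4$ at $(y,r)$, whose center $P$ satisfies $|P-G|_{y,r}\le1$.
\end{lemma}

\begin{proof}
Moving $Q$ toward $G$, we may assume that the distance equals $b$. Write $Q=Q^*+u$, where $Q^*\in L_y$ and $u$ is orthogonal to $V_y$ for $|\cdot|_{y,r}$. Then $|u|_{y,r}=b$, so $Q^*\in U_3$ by \eqref{small}.

Let $v\in V_y$ with $|v|_{y,r}\le1$. By \eqref{small}, the points $G+v/2$ and $2G-Q^*+v$ lie in $L_y\cap U_6\subset\Sigma$. The midpoint of the second point and $Q$ is $G+u/2+v/2$. Hence $G+tu+v/2\in\Sigma$ for $0\le t\le1/2$. This cylinder contains the required disc, with center $G+u/4$.
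\end{proof}

\section{Auxiliary Jets}

We now choose points of the affine spaces $L_y$ that are compatible with one another at every scale at which flatness holds.

\begin{lemma}\label{aux}
For suitable controlled $\lambda,H,A$, there are maps $G_j:\Omega_j\to\PP$, $0\le j\le J$, such that
\begin{itemize}
\item[(i)] $G_j(y)\in L_y\cap U_1$;
\item[(ii)] $|G_j(y)-G_j(y')|_{y,r_j}\le H$ if $y,y'\in\Omega_j$ and $d(y,y')\le4r_j$;
\item[(iii)] $|G_{j+1}(y)-G_j(y)|_{y,r_j}\le CH$ if $j<J$ and $y\in\Omega_{j+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We require $\lambda\le1/8$ and $\lambda^\varepsilon\le1/2$. Put $G_0(y)=P^y$. By \eqref{flats}, (i) and (ii) hold for $j=0$ if $H\ge2\Lambda$.

Suppose $G_0,\dots,G_j$ have been defined. By \eqref{small}, \eqref{flats} and (iii), summing a geometric series,
\begin{equation}\label{drift}
|G_j(y)-P^0|_0\le CH\eta^\varepsilon .
\end{equation}

\emph{Smoothing.} Apply Lemma \ref{pu} to $Y=\Omega_j$, with the constant function $\delta\equiv r_j$. Set
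\[
\tilde G(y)=\sum_{z\in Z(y)}\varphi_z(y)G_j(z)\qquad(y\in\Omega_j).
\]
From (ii) and Lemma \ref{pu}(c),
\begin{equation}\label{s1}
|\tilde G(y)-G_j(y)|_{y,r_j}\le CH .
\end{equation}
If $y,y'\in\Omega_j$ and $d(y,y')\le4r_{j+1}\le r_j/2$, then
\[
\tilde G(y)-\tilde G(y')=\sum_{z\in Z(y)}\big(\varphi_z(y)-\varphi_z(y')\big)\big(G_j(z)-G_j(y)\big).
\]
So Lemma \ref{pu}(d) gives
\begin{equation}\label{s2}
|\tilde G(y)-\tilde G(y')|_{y,r_{j+1}}\le CH\lambda^\varepsilon .
\end{equation}

\emph{Distance to $L_y$.} We claim that
\begin{equation}\label{s3}
\dist_{y,r_j}(\tilde G(y),L_y)\le C\qquad(y\in\Omega_{j+1}).
\end{equation}
The point is that this bound does not involve $H$.

Let $z\in Z(y)$. By (i) and \eqref{flats}, $G_j(z)\in K_{l-1}(z,1)$. Lemma \ref{helly} gives $Q_z\in K_{l-2}(y,1)$ with $|Q_z-G_j(z)|_{y,r_j}\le C$. Put $Q=\sum\varphi_z(y)Q_z$, so that $|Q-\tilde G(y)|_{y,r_j}\le C$.

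By (ii), the $Q_z$ are within $CH$ of one another in $|\cdot|_{y,r_j}$. Hence Lemma \ref{glue} gives $Q\in K_{l-2}(y,C_1H)$, with $C_1\ge1$ controlled. We take $A=C_1H$. Also $Q\in U_1$, by \eqref{small}, \eqref{drift} and \eqref{s1}. Since $y$ is flat at scale $r_j$, we get $\dist_{y,r_j}(Q,L_y)\le1$. This proves \eqref{s3}.

\emph{Projection.} For $y\in\Omega_{j+1}$, let $G_{j+1}(y)$ be the orthogonal projection of $\tilde G(y)$ onto $L_y$, for the norm $|\cdot|_{y,r_j}$. Then (iii) follows from \eqref{s1} and \eqref{s3}. Consequently \eqref{drift} holds for $j+1$, and so does (i).

Finally, let $y,y'\in\Omega_{j+1}$ with $d(y,y')\le4r_{j+1}$. By \eqref{s2}, \eqref{s3} and (J3),
\[
|G_{j+1}(y)-G_{j+1}(y')|_{y,r_{j+1}}\le C_2\big(H\lambda^\varepsilon+\lambda^{-N}\big).
\]
Choose $\lambda$ with $C_2\lambda^\varepsilon\le1/2$, and then $H\ge2C_2\lambda^{-N}$. This gives (ii) for $j+1$.
\end{proof}

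From now on, $C$ may depend on $\lambda,H,A$. For $y\in\Omega_0$, let $j(y)$ be the largest $j\le J$ with $y\in\Omega_j$. Set
\[
\rho(y)=r_{j(y)},\qquad G(y)=G_{j(y)}(y).
\]

\begin{corollary}\label{consistent}
If $y,y'\in\Omega_0$ and $r\ge\max\{d(y,y'),\rho(y),\rho(y')\}$, then $|G(y)-G(y')|_{y,r}\le C$.
\end{corollary}

\begin{proof}
We may assume that $r$ equals the maximum, so $r\le r_0$. Take the largest $j$ with $r_j\ge r$. Then $y,y'\in\Omega_j$. By (iii) and (J3),
\[
|G(y)-G_j(y)|_{y,r_j}\le CH\sum_{i\ge0}\lambda^{i\varepsilon}\le C,
\]
and likewise for $y'$. Now apply (ii), and recall that $r>\lambda r_j$.
\end{proof}

\section{Local Selections}\label{local}

The function $\rho$ may vary abruptly, so we replace it by
\[
\delta(y)=\max_{z\in\Omega_0}\Big(\kappa\rho(z)-\frac{d(y,z)}{10}\Big)\qquad(y\in\Omega_0).
\]
This function satisfies the hypothesis of Lemma \ref{pu}, and $\kappa\rho(y)\le\delta(y)\le\kappa r_0$. Put $\delta^*(y)=\mu\lambda\delta(y)/\kappa$. We require $\kappa\le\eta_{\nu+1}\mu\lambda/10$, so that
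\begin{equation}\label{fits}
\eta_{\nu+1}\delta^*(y)\ge4\delta(y).
\end{equation}

\begin{lemma}\label{stop}
For suitable controlled $\mu$ and $\kappa$, each $y\in\Omega_0$ satisfies one of the following.
\begin{itemize}
\item[(1)] $B(y,4\delta(y))=\{y\}$.
\item[(2)] $K_{l-3}(y,A)$ contains a $(\nu+1)$-disc of radius $A$ at $(y,\delta^*(y))$, whose center $P$ satisfies $|P-G(y)|_{y,\delta^*(y)/\mu}\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z$ attain the maximum defining $\delta(y)$. Then $\delta(y)\le\kappa\rho(z)$ and $d(y,z)\le10\kappa\rho(z)$. If $j(z)=J$, then (1) holds.

Otherwise $z$ is not flat at the scale $s=\lambda\rho(z)$. By Lemma \ref{newdir} with $b=1$, the set $K_{l-2}(z,A)$ contains a $(\nu+1)$-disc of radius $1/4$ at $(z,s)$, centered within distance $1$ of $G(z)$ in $|\cdot|_{z,s}$.

We have $d(y,z)\le(10\kappa/\lambda)s\le s$. Take $\kappa$ so small that $A(10\kappa/\lambda)^\varepsilon\le1/(8\sqrt D)$. By the Transport Lemma, $K_{l-3}(y,A)$ contains a $(\nu+1)$-disc of radius $c_0/4$ at $(z,s)$, whose center $P'$ satisfies $|P'-G(z)|_{z,s}\le A+1$.

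Since $\dim V_y=\nu$, this disc contains points $P'\pm v$ such that $|v|_{z,s}=c_0/4$ and $v$ is orthogonal to $V_y$ for $|\cdot|_{y,s}$. One of these two points, call it $Q$, satisfies
\[
\dist_{y,s}(Q,L_y)\ge|v|_{y,s}\ge b:=c_0/(4\Lambda).
\]
Also $|Q-G(z)|_{z,s}\le A+2$, so $Q\in U_2$ by \eqref{small}.

Let $r=\delta^*(y)/\mu=\lambda\delta(y)/\kappa$. Then $r\le s$, so $\dist_{y,r}(Q,L_y)\ge b$. We apply Lemma \ref{newdir} again, now at $(y,r)$ and with $G=G(y)$. It gives a $(\nu+1)$-disc of radius $b/4$ at $(y,r)$ in $K_{l-3}(y,A)$, with center as in (2). Choose $\mu$ with $A\mu^\varepsilon\le b/4$. By (J3), this disc contains the concentric disc of radius $A$ at $(y,\mu r)$.
\end{proof}

From now on, $C$ may also depend on $\mu$ and $\kappa$. For each $y\in\Omega_0$ there is a selection $F^y$ on $B(y,4\delta(y))$ such that
\begin{equation}\label{loc}
[F^y]\le C,\qquad|F^y(x)-G(y)|_{y,\delta(y)}\le C\quad\text{for all }x.
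\end{equation}
In case (1) we take $F^y(y)=G(y)$, which lies in $K(y)$ by \eqref{flats}. In case (2) we use \eqref{fits} and the Main Lemma for $\nu+1$, with $M=A$. It applies because $l-3=l(\nu+1)$.

\section{Completing the Induction}\label{complete}

Since $\rho\le\delta/\kappa$ and $\delta(y')\le\delta(y)+d(y,y')$, Corollary \ref{consistent} gives
\begin{equation}\label{GG}
|G(y)-G(y')|_{y,\,\delta(y)+d(y,y')}\le C\qquad(y,y'\in\Omega_0).
\end{equation}
Apply Lemma \ref{pu} to $\Omega_0$ and the function $\delta$, and define
\[
F(y)=\sum_{z\in Z(y)}\varphi_z(y)F^z(y)\qquad(y\in\Omega_0).
\]
This is a selection, by Lemma \ref{pu}(e) and the stability of $K(y)$.

By \eqref{loc} and \eqref{GG}, we have $|F^z(y)-G(y)|_{y,\delta(y)}\le C$ for $z\in Z(y)$. Therefore
\begin{equation}\label{FG}
|F(y)-G(y)|_{y,\delta(y)}\le C.
\end{equation}
Together with \eqref{small} and $G(y)\in U_1$, this gives $|F(y)-P^0|_0\le C$.

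It remains to bound $[F]$. Let $r=d(y,y')>0$. If $r>\delta(y)/2$, then $\delta(y),\delta(y')\le3r$, and $|F(y)-F(y')|_{y,r}\le C$ follows from \eqref{GG} and \eqref{FG}.

If $r\le\delta(y)/2$, then $r\le\delta(y')$, and
\begin{align*}
F(y)-F(y')={}&\sum_{z\in Z(y)}\big(\varphi_z(y)-\varphi_z(y')\big)\big(F^z(y)-G(y)\big)\\
&+\sum_{\varphi_z(y')\ne0}\varphi_z(y')\big(F^z(y)-F^z(y')\big).
\end{align*}
All terms are defined, by Lemma \ref{pu}(b). In the norm $|\cdot|_{y,r}$, the first sum is at most $C$ by Lemma \ref{pu}(d). The second is at most $C$ by Lemma \ref{pu}(c) and \eqref{loc}. This completes the proof of the Main Lemma. \qed

\part{Applications}

\section{The Finiteness Principle}

\begin{theorem}\label{absfp}
Consider a jet system on a metric space $\Omega$ of diameter at most $1$. Let $E\subset\Omega$. For $x\in E$, let $K(x)$ be closed and stable at $x$. Suppose every $S\subset E$ with $\#S\le2^D$ carries a selection with $\|f^S\|\le1$. Then there is a field $F$ on $\Omega$ with $\|F\|\le C$ and $F(x)\in K(x)$ for $x\in E$.
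\end{theorem}

Set $K(x)=\PP$ for $x\notin E$. We first pass to larger finite sets.

\begin{lemma}\label{few}
Under the hypotheses of Theorem \ref{absfp}, every $S\subset\Omega$ with $\#S\le q$ carries a selection of norm at most $C(q)$. Here $C(q)$ depends only on $q$ and the controlled constants.
\end{lemma}

\begin{proof}
We can extend a field to one more point by copying its value at a nearest point. By \eqref{cmp}, this multiplies the norm by at most $C$. So we may assume $S\subset E$. We induct on $q$, and we may assume $\#S=q>2^D$.

We use the following fact. If $2^p<\#S'\le q$, then there are $x_0\in S'$ and a partition of $S'\setminus\{x_0\}$ into nonempty sets $S_0,\dots,S_p$ such that
\begin{equation}\label{star}
d(x,x_0)+d(y,x_0)\le2q\,d(x,y)\quad\text{for $x,y$ in different parts.}
\end{equation}
This is trivial for $p=0$. For $p\ge1$, the graph joining points of $S'$ at distance less than $\diam(S')/q$ is disconnected. So $S'$ splits into two nonempty sets at distance at least $\diam(S')/q$. Apply the case $p-1$ to the larger set, and let $S_p$ be the other one.

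Take $S'=S$ and $p=D$. Let $M$ be a large controlled multiple of $C(q-1)$. Let $\Sigma_i$ be the convex set of values $g(x_0)$, where $g$ is a field on $S_i\cup\{x_0\}$ with $\|g\|\le M$ that is a selection on $S_i$.

Any $D+1$ of the sets $K(x_0),\Sigma_0,\dots,\Sigma_D$ intersect. Indeed, if $\Sigma_i$ is omitted, use a selection on $S\setminus S_i$. If $K(x_0)$ is omitted, extend a selection on $S\setminus\{x_0\}$ to the point $x_0$.

By Helly's theorem, all $D+2$ sets have a common point. The corresponding fields $g$ agree at $x_0$, so they combine to a selection on $S$. By \eqref{star} and \eqref{cmp}, its norm is at most $C(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absfp}]
Suppose first that $\Omega$ is finite, and fix $x_0\in\Omega$. Let $q=(D+2)^{l(0)+1}$ and $M=C(q)$. For $\#S\le(D+2)^{l(0)}$, consider the set of values $f(x_0)$, where $f$ is a selection on $S\cup\{x_0\}$ with $\|f\|\le M$. By Lemma \ref{few}, any $D+1$ of these convex sets intersect.

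Helly's theorem now gives $P^0\in K_{l(0)}(x_0,M)$ with $|P^0|_{x_0,1}\le M$. The Main Lemma for $\nu=0$, with $\delta_0=1/\eta_0$, produces a selection on $\Omega$ of norm at most $C$.

For general $\Omega$, apply this to every finite subset. The resulting values at each point $x$ lie in a compact subset of $K(x)$. Take their limit along an ultrafilter on the family of finite subsets that refines the order by inclusion.
\end{proof}

\section{Linear Operators}

For $x\in\Omega$, let $I(x)\subset\PP$ be a subspace that is stable at $x$. Let $\FF$ be the space of fields on $\Omega$ with $\|f\|<\infty$. Let $\FF_0\subset\FF$ consist of those with $f(x)\in I(x)$ for all $x$.

\begin{theorem}\label{abslin}
If $\diam\Omega\le1$, there is a linear map $\cE:\FF\to\FF$ that vanishes on $\FF_0$ and satisfies $\cE f-f\in\FF_0$ and $\|\cE f\|\le C\|f\|$.
\end{theorem}

The ultrafilter limit used above preserves all these properties. So we assume that $\Omega$ is finite.

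\begin{lemma}\label{hb}
Let $p$ be a seminorm on $\FF$, let $\GG\subset\FF$ be a subspace, and let $y\in\Omega$. Put $W=\{g(y):g\in\GG\}$. There are linear maps $R:\FF\to W$ and $\iota:W\to\GG$ such that
\[
(\iota P)(y)=P,\qquad Rg=g(y)\ \text{ for }g\in\GG,\qquad p(\iota Rf)\le D\,p(f).
\]
In particular, $p(\iota(g(y)))\le D\,p(g)$ for $g\in\GG$.
\end{lemma}

\begin{proof}
Let $\bar p(P)=\min\{p(g):g\in\GG,\ g(y)=P\}$. Apply Auerbach's lemma to $W$ modulo the kernel of $\bar p$. We obtain a basis $e_i$ of $W$, with dual basis $e_i^*$, such that for each $i$ either $\bar p(e_i)=0$, or else $\bar p(e_i)=1$ and $|e_i^*|\le\bar p$.

Let $\iota e_i$ attain the minimum for $e_i$. Extend the functional $g\mapsto e_i^*(g(y))$ from $\GG$ to a functional $R_i$ on $\FF$. In the second case, use the Hahn--Banach theorem to keep $|R_i|\le p$. Put $Rf=\sum(R_if)e_i$.
\end{proof}

Let $\sigma(x)=\{g(x):g\in\FF_0,\ [g]\le1\}$. This set is convex and symmetric. Hence, if it contains a disc, it contains the translate of that disc with center $0$.

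\begin{lemma}\label{linmain}
For $0\le\nu\le D$ there is a controlled $\eta_\nu\in(0,1)$ with this property. Suppose $\sigma(x_0)$ contains a $\nu$-disc of radius $1$ at $(x_0,\delta_0)$. Then there is a linear map $f\mapsto F$, from $\FF$ to the fields on $B(x_0,\eta_\nu\delta_0)$, such that
\[
F(x)-f(x)\in I(x),\qquad[F]\le C[f],\qquad|F(x)-f(x_0)|_{x_0,\delta_0}\le C[f].
\]
Moreover, $F=0$ if $f\in\FF_0$ and $f(x_0)=0$.
\end{lemma}

\begin{proof}
Take $K(x)=I(x)$. Then $K_l(x,M)=M\sigma(x)$ for large $l$. So Lemmas \ref{helly}--\ref{transport} hold with $M\sigma(x)$ in place of every $K_l(x,M)$. We use downward induction on $\nu$.

If $\nu=D$, the Transport Lemma shows that $I(y)=\PP$ on the ball. We take $F\equiv f(x_0)$.

Let $\nu<D$. First carry out the constructions of Sections \ref{setup}--\ref{local} with this substitution, taking $P^0=0$, $P^y=0$ and $G_j\equiv0$. The constants $\lambda,H,A$ will be fixed below; Lemma \ref{stop} holds for any choice of them. We obtain $V_y$, $\Omega_j$, $\rho$ and $\delta$, none of which depends on $f$. They have three properties.
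\begin{itemize}
\item[(a)] If $v\in V_y$ and $|v|_0\le c_0$, then $v\in\sigma(y)$.
\item[(b)] If $y\in\Omega_{j+1}$, $u\in A\sigma(y)$ and $|u|_0\le c_0/10$, then $\dist_{y,r_j}(u,V_y)\le1$.
\item[(c)] Either $B(y,4\delta(y))=\{y\}$, or $\sigma(y)$ contains a $(\nu+1)$-disc of radius $1$ at $(y,\delta^*(y))$.
\end{itemize}

Now let $f\in\FF$; in the estimates we assume $[f]\le1$. Take $R_y$ from Lemma \ref{hb}, with $p=[\,\cdot\,]$ and $\GG=\{g\in\FF_0:g(x_0)=0\}$. Put $G_0(y)=f(y)-R_yf$. Then
\[
G_0(y)-f(y)\in D\sigma(y),\qquad|G_0(y)-f(x_0)|_{x_0,r_0}\le D+1.
\]
Define $G_1,\dots,G_J$ by smoothing and projection, exactly as in Lemma \ref{aux}, now with $P^0=f(x_0)$ and $L_y=G_0(y)+V_y$. These maps are linear in $f$. The only part of the proof of Lemma \ref{aux} that needs a new justification is \eqref{s3}.

By \eqref{drift} and (a), we have $G_j(z)-G_0(z)\in\sigma(z)$. Hence
\begin{equation}\label{coset}
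G_j(z)=f(z)+g_z(z)\quad\text{for some }g_z\in\FF_0\text{ with }[g_z]\le D+1.
\end{equation}
For $z\in Z(y)$, put $Q_z=f(y)+g_z(y)$. Then $|Q_z-G_j(z)|_{y,r_j}\le C$. Let $Q=\sum\varphi_z(y)Q_z$. Lemma \ref{glue}, applied to the jets $g_z(y)$, gives $Q-f(y)\in CH\sigma(y)$. Thus $Q-G_0(y)\in A\sigma(y)$, if $A$ is a large controlled multiple of $H$. As before, $|Q-G_0(y)|_0\le CH\eta^\varepsilon$. So (b) gives \eqref{s3}. We fix $\lambda$ and $H$ as in Lemma \ref{aux}, and Corollary \ref{consistent} follows.

Next, take $\iota_y$ from Lemma \ref{hb} with $p=[\,\cdot\,]$ and $\GG=\FF_0$. By \eqref{coset}, the field
\[
f^y=f+\iota_y\big(G(y)-f(y)\big)
\]
is defined and linear in $f$. It satisfies $f^y-f\in\FF_0$, $f^y(y)=G(y)$ and $[f^y]\le C$.

In the first case of (c), put $F^y(y)=G(y)$. In the second, let $F^y$ be the image of $f^y$ under the map given by the induction hypothesis at $(y,\delta^*(y))$. Then \eqref{loc} holds, and $F^y(x)-f(x)\in I(x)$. Glue the $F^y$ as in Section \ref{complete}. The result $F$ is linear in $f$ and has the three stated properties.

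Finally, suppose $f\in\FF_0$ and $f(x_0)=0$. Then $G_0=0$, so $G=0$. Hence $f^y\in\FF_0$ and $f^y(y)=0$. Therefore every $F^y$ vanishes, and $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abslin}]
Fix $x_0$. Apply Lemma \ref{hb} with $p=\|\cdot\|$, $\GG=\FF_0$ and $y=x_0$, and put $f^0=f-\iota Rf$. Then $\|f^0\|\le(D+1)\|f\|$ and $f^0-f\in\FF_0$. Also $f^0(x_0)=0$ when $f\in\FF_0$. Let $\cE f$ be the image of $f^0$ under the map of Lemma \ref{linmain}, with $\nu=0$ and $\delta_0=1/\eta_0$.
\end{proof}

\section{Modelled Distributions}

\begin{proof}[Proof of Theorems \ref{main} and \ref{linear}]
We show that a model of non-resonant order defines a jet system. Constants now depend on the data listed before Theorem \ref{main}.

By non-resonance, we can choose $\varepsilon>0$ so that no number $\alpha+|k|$, $\alpha\in\cA$, lies in $(\gamma-\varepsilon,\gamma+\varepsilon)$. For $\tau\in T$ put
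\[
|\tau|_r^2=\sum_\alpha r^{2(\alpha-\gamma)}\|\tau_\alpha\|^2 .
\]
By (M1) and (M2),
\begin{equation}\label{mb}
|\Gamma_{xy}\tau|_r\le C|\tau|_r\ \text{ if }d(x,y)\le r,\qquad|\sX^k\tau|_r\le Cr^{|k|}|\tau|_r .
\end{equation}

Fix $o\in\Omega$. Let $\PP=T$ and $|P|_{x,r}=|\Gamma_{xo}P|_r$. We identify $f:S\to T$ with the field $x\mapsto\Gamma_{ox}f(x)$, and $K(x)$ with $\Gamma_{ox}K(x)$. The norm of this field is comparable to $\|f\|_{\cD^\gamma(S)}$. Conditions (J1) and (J3) are clear, and (J2) follows from \eqref{mb}.

Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. Given $z$ and $\delta$, put $\chi(x)=\prod_i\chi_0((x_i-z_i)/\delta^{s_i})$, and
\[
\hat\theta(x)=\sum_k\frac{\partial^k\chi(x)}{k!}\,\sX^k,\qquad\theta_{z,\delta}(x)=\Gamma_{ox}\hat\theta(x)\Gamma_{xo}.
\]
The sum is finite, and $|\partial^k\chi|\le C\delta^{-|k|}$. With \eqref{mb}, this gives all of (J4) except its last inequality. That inequality reduces to
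\begin{equation}\label{comm}
|\hat\theta(x)\Gamma_{xy}\tau-\Gamma_{xy}\hat\theta(y)\tau|_r\le C(r/\delta)^\varepsilon|\tau|_\delta\qquad(0<r=d(x,y)\le\delta).
\end{equation}

We may assume $\tau\in T_\alpha$. Let $\pi$ be the Taylor polynomial of $\chi$ at $y$, formed from the multiindices with $|k|<\gamma-\alpha$. Only these multiindices contribute to $\hat\theta(y)\tau$. For them, (M2) gives $\Gamma_{xy}\sX^k\tau=(\sX+x-y)^k\Gamma_{xy}\tau$. Hence
\[
\hat\theta(x)\Gamma_{xy}\tau-\Gamma_{xy}\hat\theta(y)\tau=\sum_k\frac{\partial^k(\chi-\pi)(x)}{k!}\,\sX^k\Gamma_{xy}\tau .
\]

Every multiindex omitted from $\pi$ has weight at least $\gamma-\alpha+\varepsilon$. Rescale to $\delta=1$, and expand $\partial^k\chi$ at $y$ to a high order. Since $|(x-y)^j|\le r^{|j|}$, we find that for every $k$,
\[
|\partial^k(\chi-\pi)(x)|\le C\delta^{-|k|}(r/\delta)^{\gamma-\alpha+\varepsilon-|k|}.
\]
By \eqref{mb}, $|\sX^k\Gamma_{xy}\tau|_r\le Cr^{|k|}(r/\delta)^{\alpha-\gamma}|\tau|_\delta$. Multiplying these two bounds proves \eqref{comm}.

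Finally, let $K$ be admissible, and let $W$ be the span of $K-K$. Then $\sX_iW\subset W$. For $\tau,\tau'\in K$, the element $\hat\theta(x)\tau+(I-\hat\theta(x))\tau'$ differs from $\chi(x)\tau+(1-\chi(x))\tau'$ by an element of $\sum_i\sX_iW$. So it belongs to $K$. Thus admissible sets are stable; this includes the subspaces $I(x)$.

Theorems \ref{main} and \ref{linear} now follow from Theorems \ref{absfp} and \ref{abslin}. For the second, we take $I(x)=T$ when $x\notin E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rough}]
Take $n=s_1=1$, $\gamma=m\alpha<1$, $\sX_1=0$, and $T_{j\alpha}=\operatorname{Hom}((\R^p)^{\otimes j},\R^e)$ for $0\le j<m$. Define
\[
(\Gamma_{ts}\tau)_{j\alpha}=\sum_{i=0}^{m-1-j}\tau_{(j+i)\alpha}(\mathbf X^i_{st}\otimes\cdot\,),
\]
where $\mathbf X_{st}=\mathbf X_{ts}^{-1}$ if $s>t$. Chen's relation and the H\"older bounds on $\mathbf X$ give (M1), and $\cD^\gamma$ is the space of controlled paths. Since $\gamma<1$, the order is not resonant, and every convex set is admissible.

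Theorem \ref{main} gives (A). Theorem \ref{linear}, with $I(t)=\{\tau:\tau_0=0\}$, gives (B).
\end{proof}

\section{A Resonant Example}

\begin{proof}[Proof of Theorem \ref{counter}]
We write $g_{st}=g_t-g_s$. Let
\begin{gather*}
u_t=\sum_{j\ge1}2^{-j/2}\cos(2\pi2^jt),\qquad\xi_t=\sum_{j\ge1}2^{-j/2}\sin(2\pi2^jt),\\
W_t=\sum_{j\ge1}2^{-3j/4}\cos(2\pi2^jt).
\end{gather*}
Then $u$ and $\xi$ are $\frac12$-H\"older. The function $W$ is $\frac34$-H\"older and nowhere differentiable \cite{Ha}.

Let $T$ have a basis $\mathbf 1,\mathbf a,\mathbf b,\mathbf x$, of homogeneities $0,\frac14,\frac34,1$. Let $\sX_1$ send $\mathbf 1$ to $\mathbf x$ and annihilate the other three vectors. Let $\Gamma_{ts}$ fix $\mathbf 1$ and $\mathbf a$, and put
\[
\Gamma_{ts}\mathbf b=\mathbf b+\xi_{st}\mathbf a+W_{st}\mathbf 1,\qquad\Gamma_{ts}\mathbf x=\mathbf x+(t-s)\mathbf 1 .
\]
With $s_1=1$ and $\gamma=\frac54$, conditions (M1) and (M2) hold.

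A bounded map $f=Y\mathbf 1+p\mathbf a+q\mathbf b+w\mathbf x$ lies in $\cD^\gamma$ exactly when $q$ is $\frac12$-H\"older, $w$ is $\frac14$-H\"older, and
\begin{align}
Y_{st}-q_sW_{st}-w_s(t-s)&=O(|t-s|^{5/4}),\label{e1}\\
p_{st}-q_s\xi_{st}&=O(|t-s|).\label{e2}
\end{align}
Let $Y_t=\int_0^tu\,dW$. This Young integral exists because $\frac12+\frac34>1$, and Young's estimate \cite{Y} gives
\begin{equation}\label{young}
|Y_{st}-u_sW_{st}|\le C|t-s|^{5/4}.
\end{equation}

Let $S=\{t_1<\dots<t_k\}$. On $S$, take $q=u$, $w=0$, $p_{t_1}=0$ and $p_{t_it_{i+1}}=u_{t_i}\xi_{t_it_{i+1}}$. Then \eqref{e1} holds by \eqref{young}. For $s<t$ in $S$,
\[
|p_{st}-u_s\xi_{st}|\le\sum_{s\le t_i<t}|u_{st_i}|\,|\xi_{t_it_{i+1}}|\le Ck|t-s|.
\]
Reversing $s$ and $t$ costs only $|u_{st}\xi_{st}|\le C|t-s|$. So $\|f\|_{\cD^\gamma(S)}\le Ck$.

Now suppose $f\in\cD^\gamma([0,1])$ has $f_0=Y$. By \eqref{e1} and \eqref{young},
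\[
(q_s-u_s)W_{st}+w_s(t-s)=O(|t-s|^{5/4}).
\]
If $q_s\ne u_s$ at some $s\in(0,1)$, then $W$ is differentiable at $s$. This is impossible, so $q=u$.

Summing \eqref{e2} over the grid $t_i=i2^{-J}$, we see that the sums $R_J=\sum_{0\le i<2^J}u_{t_i}\xi_{t_it_{i+1}}$ are bounded. On this grid, the terms of $\xi$ with $j\ge J-1$ vanish, and the other terms have distinct frequencies below $2^{J-1}$. Orthogonality therefore gives
\[
R_J=\sum_{j=1}^{J-2}2^{J-1-j}\sin(2\pi2^{j-J})\ge2(J-2).
\]
This contradiction completes the proof.
\end{proof}

\end{document}
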